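\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mC}{\mu_C}
\newcommand{\lC}{\lambda_C}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Cables of decayed knots]{On cables of decayed knots and conjugates of the meridian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Watson proved that the $(p,q)$-cable of an $r$-decayed knot is $pq$-decayed when $q/p>r$. We give a short, elementary proof, based on writing the meridian of the companion as a product of peripheral conjugates of the meridian of the cable. With no extra work, the argument shows that the cable is $(pq-q+pr)$-decayed. For $r=2g-1$ this agrees with the threshold for L-space surgeries on the cable.
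\end{abstract}

\maketitle

\begin{definition}
A positive cone in a group $G$ is a nonempty subset $\sP$, closed under multiplication, such that each element of $G$ lies in exactly one of $\sP$, $\{1\}$ and $\sP^{-1}$. A group that has a positive cone is called left-orderable.
\end{definition}

Three facts follow at once: $\sP^{-1}$ is also a positive cone; $\sP$ meets each nontrivial subgroup in a positive cone; and for $k\ge1$ we have $x^k\in\sP$ if and only if $x\in\sP$. We need nothing else from the theory of ordered groups.

Let $K$ be a nontrivial knot in $S^3$, and write $\pi_1(K)$ for the fundamental group of its exterior. The meridian $\mu$ and Seifert longitude $\lambda$, with their standard orientations, generate a subgroup isomorphic to $\bZ\oplus\bZ$. For a rational number $r=i/j$ in lowest terms with $j>0$, put $\alpha_r=\mu^i\lambda^j$. Killing $\alpha_r$ gives the fundamental group of the surgered manifold $S^3_r(K)$. Clay and Watson \cite{CW} studied these quotients by means of the sets
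\[\sS_r=\{\alpha_{r'}\mid r'\in\bQ,\ r'\ge r\}.\]

\begin{definition}
The knot $K$ is $r$-decayed if each positive cone in $\pi_1(K)$ either contains $\sS_r$ or is disjoint from it.
\end{definition}

Positive torus knots and the $(-2,3,q)$-pretzel knots with $q\ge5$ odd are examples, for suitable $r$ \cite{CW,CW2}. Decay obstructs left-orderability as follows.

\begin{theorem}[{\cite[Theorem 3]{CW}}]\label{thm:decay}
For an $r$-decayed knot $K$, none of the groups $\pi_1(S^3_{r'}(K))$ with $r'\ge r$ is left-orderable.
\end{theorem}

For coprime positive integers $p$ and $q$, let $C=C_{p,q}(K)$ be the cable of $K$ that winds $p$ times longitudinally and $q$ times meridionally. The main result of \cite{CW}, Theorem 4 there, says that $C$ is $pq$-decayed provided that $K$ is $r$-decayed and $q/p>r$. The purpose of this note is to give a simpler proof, which yields a little more:

\begin{theorem}\label{thm:cable}
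Let $K$ be $r$-decayed and let $\frac{q}{p}>r$. Then $C_{p,q}(K)$ is $(pq-q+pr)$-decayed. In particular, it is $pq$-decayed.
\end{theorem}

The last assertion holds because $pq-q+pr<pq$ and the sets $\sS_r$ shrink as $r$ grows. The proof occupies Sections \ref{sec:comparison} and \ref{sec:cable}. It uses only the Seifert--van Kampen theorem and the definitions above.

The argument in \cite{CW} first reformulates decay in terms of sequences of slopes. It then builds such a sequence in each of four cases, according to the signs of the cable meridian $\mC$ and of two infinite families of words. Here the reformulation is not needed, and there is a single question to ask: is some conjugate of $\mC$ by an element of $\langle\mu,\lambda\rangle$ positive? If so, that conjugate can be placed between two positive elements of $\langle\mu,\lambda\rangle$. This step is taken from \cite[Lemma 13]{CW}, though we prove it afresh. If not, then we can compare the powers of $\mC$ with those of $\mu$ directly, since $\mu$ is a product of these conjugates. A comparison of this kind appears in the last case of \cite{CW}, where it is reached only after the other three cases have been excluded.

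Cabling has since been treated by other methods. Nie \cite{Nie} introduced property (D), a relative of decay defined using actions on the line, and showed that it passes to L-space satellites with $1$-bridge braid patterns. That paper writes the meridian of a solid torus as a product of conjugates of the meridian of the pattern, and argues with elements whose conjugates all have the same sign. Both ideas are close to ours; see also Clay, Lu and Staruch \cite{CLS}. Clay and Lu \cite{CL} improved on \cite{CW} in the setting of slope detection, by passing to representations and applying the work of Jankins, Neumann and Naimi to the cable space. The use of a cofinal central element to control conjugates is familiar from the study of Seifert manifolds, as in Boyer and Clay \cite[Section 4]{BC}.

The bound in Theorem \ref{thm:cable} is the one suggested by Heegaard Floer homology. Writing $g$ for the Seifert genus, Schubert's formula \cite{Schubert} reads
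\begin{equation}\label{eq:genus}
2g(C)-1=pq-q+p\,(2g(K)-1).
\end{equation}
Thus $r\mapsto pq-q+pr$ carries the L-space surgery threshold for $K$ to that for $C$ (compare Hedden \cite{Hedden}). The threshold $2g(C)-1$ already occurs in the orderability results of \cite{CL,Nie}. Section \ref{sec:surgery} returns to this point and records the consequences for Dehn surgery.

\section{A comparison principle for positive cones}\label{sec:comparison}

All of the order theory is contained in the next statement. Products are read from left to right, and may be empty.

\begin{proposition}\label{prp:compare}
Let $\sP$ be a positive cone in a group $G$ and let $A$ be a subgroup. Suppose that $g,h\in A$ and $c\in G$ satisfy:
\begin{itemize}
\item[(i)] $h$ commutes with $c$ and with every element of $A$;
\item[(ii)] for each $y\in A$, we have $yh^k\in\sP$ for all sufficiently large $k$;
\item[(iii)] $c^{-1}g$ is a product of conjugates $y^{-1}cy$ with $y\in A$.
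\end{itemize}
Then $g^nh^s\in\sP$ implies $c^nh^s\in\sP$, for all integers $n\ge0$ and $s\ge1$.
\end{proposition}

\begin{proof}
Suppose that $y^{-1}cy\in\sP$ for some $y\in A$. By (ii) there is $k\ge1$ such that $yh^{ks}$ and $y^{-1}h^{ks}$ both lie in $\sP$. By (i),
\[(c^nh^s)^{2k}=(yh^{ks})\,(y^{-1}cy)^{2kn}\,(y^{-1}h^{ks})\in\sP,\]
and so $c^nh^s\in\sP$.

Otherwise, every $y^{-1}cy$ with $y\in A$ lies in $\sP^{-1}\cup\{1\}$. Since $g\in A$, condition (iii) shows that the telescoping product
\[w=\prod_{j=0}^{n-1}g^{-j}(c^{-1}g)g^{j}=c^{-n}g^n\]
is a product of such conjugates. Hence $w^{-1}\in\sP\cup\{1\}$, and
\[c^nh^s=(g^nh^s)\,w^{-1}\in\sP.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:cable}}\label{sec:cable}

We start from the standard description of the group of a cable (compare \cite{CW}). Choose integers $u,v$ with $pu-qv=1$, and set
\[h=\mu^q\lambda^p,\qquad a=\mu^u\lambda^v.\]
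Then the group of $C$, its meridian $\mC$ and its longitude $\lC$ are given by
\begin{equation}\label{eq:group}
\pi_1(C)=\pi_1(K)\ast_{h=t^p}\langle t\rangle,\qquad \mC=at^{-v},\qquad \mC^{pq}\lC=h.
\end{equation}

For completeness, here is the reason. Draw $C$ on the boundary of a tubular neighbourhood $V$ of $K$, and let $t$ be the core of $V$. The exterior of $C$ consists of a copy of the exterior of $K$ and a copy of $V$, glued along the annulus $\partial V\smallsetminus\nu(C)$ with core $h$. This gives the amalgam. Represent $a$ by a curve on $\partial V$ that crosses $C$ once, based at the point where it enters $\nu(C)$. Pushing the crossing arc out of $V$ gives the element $a$, and pushing it into $V$ gives $t^v$. The two pushed arcs together encircle $C$, so $at^{-v}$ is a meridian, while $h$ is a parallel of $C$. Finally, $\mu$, $\lambda$ and $t$ link $C$ with linking numbers $p$, $0$ and $q$. So $at^{-v}$ links $C$ exactly $pu-qv=1$ times and $h$ links it $pq$ times, which gives \eqref{eq:group}.

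As $h$ has infinite order in both factors, $\pi_1(K)$ is a subgroup of $\pi_1(C)$. In particular $C$ is nontrivial.

Now let $\sP$ be a positive cone in $\pi_1(C)$. Replacing $\sP$ by $\sP^{-1}$ if necessary, assume that $h\in\sP$. It suffices to show that $\mC^m\lC^s\in\sP$ whenever $s\ge1$ and $m/s\ge pq-q+pr$. The positive cone $\sP\cap\pi_1(K)$ contains $h=\alpha_{q/p}\in\sS_r$, and $K$ is $r$-decayed. Therefore
\begin{equation}\label{eq:decay}
\mu^i\lambda^j\in\sP\quad\text{whenever } j>0 \text{ and } i/j\ge r.
\end{equation}

We apply Proposition \ref{prp:compare} with $A=\langle\mu,\lambda\rangle$, $g=\mu^{\e}$ and $c=\mC^{\e}$, where $\e=\pm1$. Condition (i) holds because $h=t^p$ commutes with $\mu$, $\lambda$ and $t$. For (ii), write $y=\mu^i\lambda^j$. Then $yh^k=\mu^{i+kq}\lambda^{j+kp}$, and the ratio of the exponents tends to $q/p>r$, so \eqref{eq:decay} applies for large $k$. Condition (iii) is Lemma \ref{lem:product} below. The two choices of $\e$ together give
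\begin{equation}\label{eq:transfer}
\mu^nh^s\in\sP\ \Longrightarrow\ \mC^nh^s\in\sP\qquad\text{for all } n\in\bZ \text{ and } s\ge1.
\end{equation}

Given $m$ and $s$ as above, put $n=m-pqs$. Then $\mu^nh^s=\mu^{n+qs}\lambda^{ps}$ lies in $\sP$ by \eqref{eq:decay}, because
\[\frac{n+qs}{ps}=\frac1p\left(\frac ms-pq+q\right)\ge r.\]
By \eqref{eq:group} and \eqref{eq:transfer}, $\mC^m\lC^s=\mC^nh^s\in\sP$, as required.

Only condition (iii) remains. Geometrically, it reflects the fact that a meridian disc of the companion solid torus meets $C$ in $p$ points, all of the same sign.

\begin{lemma}\label{lem:product}
For $\e=\pm1$ we have
\[\mC^{-\e}\mu^{\e}=\prod_{i=1}^{p-1}a^{-\e i}\,\mC^{\e}\,a^{\e i}.\]
\end{lemma}

\begin{proof}
We have $\mC a^{-1}=at^{-v}a^{-1}$ and $\mC^{-1}a=t^v$. Since $t^p=h$ commutes with $a$, it follows that $(\mC^{\e}a^{-\e})^p=h^{-\e v}$ for either sign. Also $h^{-v}a^p=\mu^{pu-qv}=\mu$. Hence
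\[\mu^{\e}=h^{-\e v}a^{\e p}=(\mC^{\e}a^{-\e})^p\,a^{\e p}=\prod_{i=0}^{p-1}a^{-\e i}\,\mC^{\e}\,a^{\e i},\]
and the factor with $i=0$ is $\mC^{\e}$.
\end{proof}

This completes the proof of Theorem \ref{thm:cable}.

\section{Surgery on cables}\label{sec:surgery}

Throughout this section $p\ge2$. Theorems \ref{thm:decay} and \ref{thm:cable} combine to give:

\begin{corollary}\label{cor:surgery}
If $K$ is $r$-decayed and $q/p>r$, then $\pi_1(S^3_{r'}(C))$ is not left-orderable for any $r'\ge pq-q+pr$.
\end{corollary}

Clay and Watson asked what happens for $pq-p-q<r'\le pq$ \cite[Question 7]{CW}. The corollary covers the part $[pq-q+pr,\,pq]$ of that interval. For example, the positive $(x,y)$-torus knot is $(xy-1)$-decayed \cite[Theorem 11]{CW}, so for its cable with $q=pxy-1$ the corollary applies to all $r'\ge pq-p+1$. This contains the range $[pq-1,pq]$ treated by Li and Siu \cite{LS} by direct calculation.

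\begin{corollary}\label{cor:genus}
Suppose that $K$ is $r$-decayed for every $r>2g(K)-1$, and that $q/p>2g(K)-1$. Then $C$ is $r'$-decayed for every $r'>2g(C)-1$.
\end{corollary}

\begin{proof}
By \eqref{eq:genus}, a rational $r$ slightly larger than $2g(K)-1$ satisfies both $r<q/p$ and $pq-q+pr\le r'$. Apply Theorem \ref{thm:cable}.
\end{proof}

Knots with property (D) satisfy the hypothesis on $K$ \cite[Section 4]{CLS}. Corollary \ref{cor:genus} is the counterpart, for decay, of the upper bound on detected slopes in \cite[Theorem 1.3(1)]{CL}, and the lower bound in that theorem shows that it is sharp. Indeed, Clay and Lu prove that when $q/p>2g(K)-1$, every slope $\gamma\le2g(C)-1$ of $C$ is order-detected. In particular, some positive cone in $\pi_1(C)$ gives opposite signs to the slopes above $\gamma$ and the slopes below it. So $C$ is not $r'$-decayed for any $r'<2g(C)-1$.

\begin{thebibliography}{9}

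\bibitem{BC}
S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017), 159--234.

\bibitem{CL}
A.~Clay and J.~Lu, \emph{Order-detection, representation-detection, and applications to cable knots}, arXiv:2402.15465. (The roles of $p$ and $q$ are interchanged there.)

\bibitem{CLS}
A.~Clay, J.~Lu and T.~Staruch, \emph{A combinatorial approach to obstructing left-orderability of Dehn fillings}, arXiv:2607.15603.

\bibitem{CW}
A.~Clay and L.~Watson, \emph{On cabled knots, Dehn surgery, and left-orderable fundamental groups}, Math. Res. Lett. \textbf{18} (2011), 1085--1095. (Numbering follows arXiv:1103.2358, March 2011.)

\bibitem{CW2}
A.~Clay and L.~Watson, \emph{Left-orderable fundamental groups and Dehn surgery}, Int. Math. Res. Not. (2013), 2862--2890.

\bibitem{Hedden}
M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

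\bibitem{LS}
J.~Li and C.-Y.~Siu, \emph{An elementary approach on left-orderability, cables of torus knots and Dehn surgery}, arXiv:1610.00898.

\bibitem{Nie}
Z.~Nie, \emph{On $1$-bridge braids, satellite knots, the manifold $v2503$ and non-left-orderable surgeries and fillings}, arXiv:2003.14296.

\bibitem{Schubert}
H.~Schubert, \emph{Knoten und Vollringe}, Acta Math. \textbf{90} (1953), 131--286.

\end{thebibliography}

\end{document}
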